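# Game-Theoretic Vaccination Against Exact SIS Epidemics: Near-Optimal Equilibria on Arbitrary Undirected Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study vaccination against the exact stochastic Susceptible-Infected-Susceptible (SIS) epidemic on an arbitrary undirected network, with no mean-field approximation. The benchmark is the cheapest set of nodes whose vaccination makes the epidemic die out at a prescribed exponential rate $\gamma$. We consider a game with private costs in which each unprotected node pays a refundable charge, determined by its own endemic infection probability and those of its neighbors. We show that the game has an equilibrium in dominant strategies that achieves the rate $(1-\epsilon)\gamma$, at a cost within a factor of the benchmark that depends only on $\gamma$ and $\epsilon$. The key step is to prove that the norm of the matrix of pairwise infection probabilities decays at the exact rate, with a prefactor that does not depend on the network. We then show that no such guarantee holds when nodes respond only to their own risk, or overweight small probabilities. Finally, we give a polynomial-time algorithm with a constant-factor guarantee of the same kind.

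## I. Introduction

Diseases, computer viruses and rumors spread through networks of contacts, and their containment depends on which nodes are protected. Protection is costly, and it is often chosen by the nodes themselves, who know their own costs but little about the network. Two questions are therefore basic: how cheaply can an epidemic be eradicated, and how close to that cost can self-interested nodes be brought?

For Susceptible-Infected-Susceptible (SIS) epidemics, both questions have mainly been studied through mean-field approximations, since the exact process on $n$ nodes has $2^n$ states [2], [3]. Centralized methods rest on a spectral lower bound for the rate at which the epidemic decays [4]. This bound can be optimized over continuous resources [5], and logarithmic bicriteria approximations have been given for reducing it to a threshold by removing links or nodes [6]. However, it can be far from the truth. Ogura and Preciado [7] report a contact network where it equals $0.1$ and the simulated decay rate is about $0.454$. Guarantees for the exact process are known for a different control, the real-time allocation of curing [8]. We know of no vaccination method for general networks that has been shown to come close to the optimum of the exact process.

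On the decentralized side, equilibria of the inoculation game in [10] can cost a factor of order $n$ more than the optimum. Mean-field SIS vaccination games were analyzed on special graphs in [9], and on uncorrelated networks by Hota and Sundaram [1]. The latter showed that the equilibrium has a degree threshold, that unbiased nodes vaccinate less than is socially optimal, and that human weighting of probabilities [11] can move the threshold substantially.

In this paper, we answer both questions up to constant factors, for the exact process on every undirected network and every fixed target decay rate $\gamma$. Our main result (Theorem 2) concerns a game in which each unprotected node is charged its endemic infection probability times the force of infection from its neighbors. It is a dominant strategy to vaccinate when the accumulated charge reaches one's cost. The outcome has decay rate at least $(1-\epsilon)\gamma$, and costs at most a constant times the cheapest way of achieving $\gamma$. The constant does not depend on the size of the network, its degrees, its infection rates or the costs. We also determine which misperceptions of risk break this guarantee, and give a polynomial-time approximation algorithm (Theorem 3).

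These results rest on a new property of the epidemic (Theorem 1): the infection probabilities at a finite time, which can be chosen independently of the network, determine the exact decay rate to any given accuracy. Subcritical decay is well understood on homogeneous graphs [15], [16], whereas we assume no homogeneity.

Several of our tools are borrowed. Raising accounts until they meet costs is the primal-dual method of Bar-Yehuda and Even [12], which is also used in [6]. The break-even rule comes from rent-or-buy problems [13], and its incentives are those of a clock auction. Our charge resembles the eigenvector scores discussed in [6]. The proof of Theorem 1 uses size-biasing [14], a go-and-return argument as in [17], and operator norms of connection probabilities as in [18]. Optimization over sampled outbreaks appears in [22].

Our constants grow quickly as $\gamma\to0$ and are not of practical size. Our game also differs from the one-shot game of [1], since infection enters the payoffs only through the charge.

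## II. The Exact SIS Epidemic

### A. Decay rate and endemic state

Let $V$ be a set of $n$ nodes. An infected node $i$ infects a susceptible node $j$ at rate $\beta_{ij}\ge0$, and is cured at rate $\delta_i$. The matrix $B=(\beta_{ij})$ is symmetric with zero diagonal. We choose the time unit so that $\delta_i\in(0,1]$, and write $D=\mathrm{diag}(\delta_i)$. Vaccinated nodes are removed from the network. For a set $U$ of unprotected nodes, $\xi_t\subseteq U$ denotes the infected set and $Q$ its generator.

Subscripts $U$ denote restrictions of vectors and matrices. Inequalities between them are entrywise, and $\|\cdot\|$ is the Euclidean or spectral norm. For weights $a_i$, we write $a(S)=\sum_{i\in S}a_i$.

We use the graphical representation [19]. Curing marks on $i$ and arrows from $i$ to $j$ arrive as independent Poisson processes of rates $\delta_i$ and $\beta_{ij}$. An *infection path* moves forward in time, may follow arrows, and avoids curing marks. Let $M_t^U(i,j)$ be the probability of an infection path within $U$ from $(i,0)$ to $(j,t)$. The *decay rate* is
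$$r(U):=-\lim_{t\to\infty}\frac1t\log\mathbb P(\xi_t\ne\emptyset\mid\xi_0=U),$$
with $r(\emptyset):=\infty$. Thus $-r(U)$ is the dominant eigenvalue of $Q$ restricted to nonempty states.

**Lemma 1.** *Let $U\neq\emptyset$, $r=r(U)$ and $M_t=M_t^U$.*

1. *$M_t$ is symmetric, $M_{s+t}\le M_sM_t$, and $M_t\le e^{t(B_U-D_U)}$.*
2. *$r=-\lim_{t} t^{-1}\log\|M_t\|$. For all $t,i,j$, we have $\|M_t\|\ge e^{-rt}$ and $M_t(i,j)\le e^{-rt}$.*
3. *$0<r\le\min_{i\in U}\delta_i$, and $r$ is the smallest decay rate of a connected component of $U$. It does not decrease when nodes are removed, infection rates are lowered, or curing rates are raised.*
4. *If $f\ge0$ is a nonzero function with $f(\emptyset)=0$ and $Qf\ge-af$, then $r\le a$.*

*Proof:* Reversing time and all arrows preserves the law of the marks, which gives symmetry. A union bound over the node visited at time $s$ gives $M_{s+t}\le M_sM_t$. The forward equation gives $\dot M_t\le M_t(B_U-D_U)$.

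The survival probability lies between the largest entry of $M_t$ and the sum of its entries. This gives the limit in part 2, and submultiplicativity then gives $\|M_t\|\ge e^{-rt}$. Going from $i$ to $j$ and back $k$ times shows that $M_{2kt}(i,i)\ge M_t(i,j)^{2k}$. Letting $k\to\infty$ yields $M_t(i,j)\le e^{-rt}$.

Part 3 is immediate from the graphical representation. Part 4 follows from $\mathbb Ef(\xi_t)\ge e^{-at}f(\xi_0)$. ∎

By part 2, the mean extinction time is at most $(2\log n+1)/r$. A fixed decay rate therefore means extinction in logarithmic time.

For a connected set $C$, the *endemic state* is the unique quasi-stationary distribution $\nu$ [20]. It gives positive mass to every nonempty subset of $C$, and the epidemic started from $\nu$ satisfies $\mathbb P(\xi_t=A)=e^{-r(C)t}\nu(A)$ for $A\ne\emptyset$. Let $p_i:=\nu(i\in\xi)$. Differentiating $\mathbb P(j\in\xi_t)$ at $t=0$ gives
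$$\sum_{i\in C}\beta_{ij}\,\nu(i\in\xi,\ j\notin\xi)=(\delta_j-r(C))\,p_j\le p_j.\tag{1}$$

### B. Bounds that do not depend on the network

For $\gamma\in(0,1]$, define
$$L_\gamma:=\frac{850}{\gamma^3}\log\frac{27}{\gamma},\qquad H_\gamma:=\frac{L_\gamma+2}{\gamma},\qquad K_\gamma:=(9H_\gamma)^{17H_\gamma}.$$

**Theorem 1.** *In any undirected network, let $U\ne\emptyset$ satisfy $r(U)\ge\gamma$. Then $\|B_U\|\le L_\gamma$, and for all $t\ge0$,*
$$e^{-r(U)t}\le\|M^U_t\|\le K_\gamma\,e^{-r(U)t}.\tag{2}$$

The proof is given in Appendices A and B. Lemma 1 already yields (2) with $n$ in place of $K_\gamma$, so the content of the theorem is that the prefactor does not depend on the network. In particular, $-t^{-1}\log\|M_t^U\|$ is a lower bound on $r(U)$ with error at most $t^{-1}\log K_\gamma$. As $t\to0$, this quantity tends to the mean-field bound $-\lambda_{\max}(B_U-D_U)$.

We also use the following estimate, proved in Appendix B.

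**Lemma 2.** *Let $\sigma:=\max_{i\in U}\big(\sum_{j\in U}\beta_{ij}^2\big)^{1/2}$. Then $r(U)\le16/\sigma$.*

## III. Vaccination Game

### A. Social optimum

Vaccinating node $i$ costs $c_i>0$. For a target rate $\gamma$, the optimal cost is
$$\mathrm{OPT}(\gamma):=\min\{c(S):\ S\subseteq V,\ r(V\setminus S)\ge\gamma\}.$$

**Assumption 1.** *The target satisfies $0<\gamma\le\min_i\delta_i$, and the tolerance satisfies $\epsilon\in(0,1)$.*

This loses nothing. A node with $\delta_i<\gamma$ belongs to every feasible set and can be vaccinated in advance.

### B. Charges and strategies

The game runs on a slower timescale than the epidemic. Initially nobody is vaccinated, and vaccination is irreversible. A connected component $C$ of the unprotected nodes is *active* if $r(C)<(1-\epsilon)\gamma$. An authority charges each node $i$ of an active component at the rate
$$\pi_i:=p_i\sum_{j\in C}\beta_{ij}\,p_j,\tag{3}$$
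where $p$ is given by the endemic state of $C$. Other nodes are not charged. The total charged so far to node $i$ is its *account* $a_i$.

A node that vaccinates pays $c_i$ and has its account refunded. Its cost is therefore $c_i$ if it ever vaccinates, and the final value of $a_i$ otherwise. The authority does not need to know the costs.

A strategy assigns a waiting time in $[0,\infty]$ to every history of past vaccinations. The node with the shortest finite waiting time vaccinates, with ties broken by index, and the remaining nodes then plan again.

**Definition 1.** The *break-even strategy* of node $i$ is to vaccinate as soon as $a_i=c_i$.

## IV. Properties of the Equilibrium

We first verify that the break-even strategies form an equilibrium.

**Proposition 1.** *The break-even strategy is weakly dominant for every node.*

*Proof:* Fix the strategies of the other nodes, and let $X\in[0,\infty]$ be the total charge to $i$ if it never vaccinates. Every strategy of $i$ costs either $c_i$ or $X$. Under the break-even strategy, the account never exceeds $c_i$, so the cost is at most $c_i$. If $X<c_i$, the account never reaches $c_i$, and the cost is $X$. The strategy therefore attains $\min(c_i,X)$. ∎

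The next lemma explains the form of the charge: every set that eradicates the epidemic pays a fixed share of it. Define
$$R:=2+\frac{L_\gamma K_\gamma^2}{(\epsilon\gamma)^2}.$$

**Lemma 3.** *Let $C$ be an active component, and let $S\subseteq C$ satisfy $r(C\setminus S)\ge\gamma$. Then $\pi(C)\le R\,\pi(S)$.*

*Proof:* Let $W=C\setminus S$ and $r=r(C)$. We may assume $W\neq\emptyset$. For $j\in W$, define
$$\phi_j:=\sum_{i\in S}\beta_{ij}\,\nu(i\in\xi,\ j\notin\xi).$$
We have $\phi_j\le p_j$ by (1), and clearly $\phi_j\le\sum_{i\in S}\beta_{ij}p_i$. Multiplying these bounds and summing,
$$\|\phi\|^2\le\sum_{j\in W}\sum_{i\in S}\beta_{ij}p_ip_j=:F.\tag{4}$$

Start the epidemic from $\nu$. Call an arrow *effective* if it turns a susceptible node into an infected one. Every node infected at time $t$ is reached from $\xi_0$ by an infection path that uses only effective arrows. If the node lies in $W$, then either this path stays in $W$, or it has a last arrow from $S$ into $W$ and stays in $W$ afterwards.

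Effective arrows from $S$ into $j$ occur at time $s$ with mean rate $e^{-rs}\phi_j$, and the marks after time $s$ are independent of the past. Hence
$$e^{-rt}p_W\le M_t^Wp_W+\int_0^te^{-rs}M^W_{t-s}\,\phi\,ds.$$
By Theorem 1, $e^{rs}\|M_s^W\|\le K_\gamma e^{-\epsilon\gamma s}$. Multiplying the last display by $e^{rt}$, taking norms and letting $t\to\infty$ gives
$$\|p_W\|\le\frac{K_\gamma}{\epsilon\gamma}\|\phi\|.$$
Using Theorem 1 again, together with (4), we obtain
$$p_W^\top B_Wp_W\le L_\gamma\|p_W\|^2\le(R-2)F.$$
Finally, $\pi(S)=F+p_S^\top B_Sp_S$, whereas
$$\pi(C)=p_W^\top B_Wp_W+2F+p_S^\top B_Sp_S.$$
The claim follows. ∎

Our main result is the following.

**Theorem 2.** *On any undirected network and for any costs, the set $S$ vaccinated at the break-even equilibrium satisfies*
$$r(V\setminus S)\ge(1-\epsilon)\gamma\qquad\text{and}\qquad c(S)\le R\cdot\mathrm{OPT}(\gamma).$$

*Proof:* By Assumption 1, an active component has at least two nodes, so all its nodes are charged at positive rates. As long as one exists, another node vaccinates after a finite time. Play therefore ends with no active component, which gives the first claim.

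Let $S^*$ be an optimal set. Every active component $C$ satisfies $r(C\setminus S^*)\ge r(V\setminus S^*)\ge\gamma$. Lemma 3 thus gives $\pi(C)\le R\,\pi(C\cap S^*)$. Summing over active components and integrating over time, the accounts before refunds satisfy
$$a(V)\le R\,a(S^*).\tag{5}$$
We have $a_i=c_i$ for $i\in S$, and $a_i\le c_i$ for all $i$. Therefore $c(S)\le a(V)\le R\,c(S^*)$. ∎

The proof bounds $a(V)$, which is the total cost of all players including unrefunded charges. No node needs to know more than its own cost and account. The theorem concerns the dominant-strategy equilibrium, and we make no claim about other Nash equilibria.

## V. Comparison of Equilibria under True and Perceived Risks

Suppose now that each node assesses its risk itself. It keeps a *perceived* account, which grows while its component is active, and vaccinates as soon as this account reaches $c_i$. Bounded errors do limited harm.

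**Proposition 2.** *Let $\mu\ge1$. If each perceived account grows at a rate between $\pi_i/\mu$ and $\mu\pi_i$, then Theorem 2 holds with $\mu^2R$ in place of $R$.*

*Proof:* Play ends as before, and (5) holds for the true accounts. These satisfy $a_i\ge c_i/\mu$ for $i\in S$, and $a_i\le\mu c_i$ for all $i$. ∎

The errors caused by probability weighting are not bounded. As in [1], consider the Prelec function $w(x)=\exp(-(-\log x)^\alpha)$ with $\alpha\in(0,1]$, where $\alpha=1$ is true perception.

**Proposition 3.** *Fix $\gamma<1$ and $\epsilon$. The ratio $c(S)/\mathrm{OPT}(\gamma)$ is unbounded over networks and costs in each of the following cases.*

1. *Accounts grow at rate $w(p_i)$, for any $\alpha\in(0,1]$.*
2. *Accounts grow at rate $w(p_i)\sum_j\beta_{ij}w(p_j)$, for any $\alpha\in(0,1)$.*

*Proof:* Let all curing rates be $1$. Join a hub to $m$ nodes, called spokes, with rate $b=32/((1-\epsilon)\gamma\sqrt m)$, where $m$ is large enough that $b\le1$. Join each spoke to its own partner with rate $\eta=1-\gamma$. By Lemma 2, the network is active. By part 1 of Lemma 1, vaccinating the hub alone gives decay rate at least $1-\eta=\gamma$.

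Let $z$, $x$ and $y$ be the endemic infection probabilities of the hub, a spoke and a partner. By (1), $x\ge b(z-x)$ and $y\ge\eta(x-y)$. Hence $x\ge bz/2$ and $y\ge\eta bz/4$. Since $s\mapsto s^\alpha$ is subadditive, $w(uv)\ge w(u)w(v)$.

It follows that the account of a spoke grows at least $\Theta/m$ times as fast as that of the hub, where
$$\Theta=m\,w(b/2)\ \text{ in case 1},\qquad\Theta=\eta\,w(\eta b/4)/b\ \text{ in case 2}.$$
In both cases $\Theta\to\infty$ as $m\to\infty$.

Give the hub cost $2m/\Theta$ and all other nodes cost $1$. By symmetry, either all spokes or all partners reach their costs simultaneously, and before the hub does. Thus $c(S)\ge m$, while $\mathrm{OPT}(\gamma)\le2m/\Theta$. ∎

Case 1 shows that a node's own risk is the wrong signal even when it is perceived correctly. Case 2 shows that overweighting of small probabilities spoils the right signal, because many low-risk nodes vaccinate in place of one hub. The charge (3) avoids this, since it is a sure payment that involves no perception of probabilities.

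## VI. Approximating the Social Optimum

We now consider a central authority that knows the network and the costs. The following algorithm does not need the endemic state, and its factor is polynomial in $1/\gamma$.

**Theorem 3.** *For fixed $\gamma$ and $\epsilon$, there is a randomized algorithm whose expected number of arithmetic operations is polynomial in $n$, and which with probability at least $1-2^{-n}$ returns a set $S$ with*
$$r(V\setminus S)\ge(1-\epsilon)\gamma,\qquad c(S)\le O\!\left(\frac{\log^3(2/\gamma)}{\epsilon\,\gamma^{8}}\right)\mathrm{OPT}(\gamma).$$
*The implied constant is absolute.*

*Proof:* The algorithm maintains the unprotected set $U$ and an account for each node. In each round it computes nonnegative weights $\pi$ on $U$, raises the accounts in proportion to them until one reaches its cost, and vaccinates that node. There are at most $n$ rounds. Let $S^*$ be optimal and $W=U\setminus S^*$. If $\pi(U)\le R'\pi(U\cap S^*)$ in every round, then $c(S)\le R'c(S^*)$, as in Theorem 2.

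For a nonnegative matrix $A$, the power method started from the all-ones vector finds, in $O(\log n)$ steps, nonnegative unit vectors $u,v$ with $u^\top Av\ge\|A\|/2$. We use this in both phases.

**Phase 1.** Compute $u,v$ for $B_U$. If $u^\top B_Uv\le2L_\gamma$, pass to Phase 2. Otherwise, give each ordered pair $(i,j)$ the weight $u_i\beta_{ij}v_j$, and let $\pi_l$ be the total weight of the pairs containing $l$. By Theorem 1, pairs inside $W$ carry weight at most $L_\gamma$, which is less than half of the total. Hence $\pi(U)\le4\pi(U\cap S^*)$. This phase ends with a set $U_0$ for which $\|B_{U_0}\|\le4L_\gamma$.

**Phase 2.** Set
$$t=\frac{\log(16K_\gamma)}{\epsilon\gamma},\qquad\zeta=e^{-(1-\epsilon)\gamma t},\qquad m=\lceil(4eL_\gamma+1)t+3\rceil.$$
Theorem 1 gives $\|M_t^W\|\le\zeta/16$. Call an infection path *short* if it uses at most $m$ arrows. For $U\subseteq U_0$, let $P^U(i,j)$ be the probability of a short path within $U$ from $(i,0)$ to $(j,t)$. The expected number of such paths with exactly $k$ arrows, short or not, is at most $t^kB_U^k(i,j)/k!$. Therefore
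$$0\le M_t^U-P^U\le e^{-m}\exp(etB_U),\qquad\|M_t^U-P^U\|\le\zeta/16.$$

Draw $N=O(n^3/\zeta^2)$ independent graphical representations on $U_0\times[0,t]$, and let $\hat P^U$ be the empirical version of $P^U$. Apply Hoeffding's inequality to each entry with accuracy $\zeta/(16n)$, and take a union bound over entries and sets. With probability at least $1-2^{-n}$,
$$\|\hat P^U-P^U\|\le\zeta/16\quad\text{for all }U\subseteq U_0.$$
Each sample has at most $(1+4L_\gamma)nt$ marks on average, and short paths are found by dynamic programming over the marks.

In each round, compute $u,v$ for $\hat P^U$. If $u^\top\hat P^Uv\le\zeta/4$, stop. Then $\|M_t^U\|\le\zeta/2+\zeta/8\le\zeta$, so $r(U)\ge(1-\epsilon)\gamma$ by Lemma 1.

Otherwise, for each sample and each pair $(i,j)$ joined by a short path within $U$, select one such path and give it weight $u_iv_j/N$. Let $\pi_l$ be the total weight of the selected paths that visit $l$. The selected paths have total weight $u^\top\hat P^Uv>\zeta/4$. Those that avoid $S^*$ have weight at most $\|\hat P^W\|\le\zeta/8$. Each path visits at most $m+1$ nodes, so
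$$\pi(U)\le2(m+1)\,\pi(U\cap S^*).$$
Since $\log K_\gamma=O(\gamma^{-4}\log^2(2/\gamma))$, the factor $2(m+1)$ has the stated order. ∎

The next result shows that some constant factor is unavoidable, and that symmetry of the rates cannot be dropped.

**Proposition 4.** *Fix $\gamma$ and $\epsilon$. Finding $S$ with $r(V\setminus S)\ge(1-\epsilon)\gamma$ and $c(S)\le R'\,\mathrm{OPT}(\gamma)$ is at least as hard as approximating minimum vertex cover within $R'$. If $B$ may be asymmetric, it is at least as hard as approximating minimum directed feedback vertex set within $R'$.*

*Proof:* Let all costs and curing rates be $1$, and give all links the same rate $\beta$. In the undirected case, take $\beta>16/((1-\epsilon)\gamma)$. Then $r(U)\ge1$ if $U$ contains no link, and $r(U)<(1-\epsilon)\gamma$ otherwise, by Lemma 2.

In the directed case, take $\beta>n^2/((1-\epsilon)\gamma)$. Parts 3 and 4 of Lemma 1 and the bound $M_t\le e^{t(B_U-I)}$ do not use symmetry. If $U$ is acyclic, then $B_U$ is nilpotent and $r(U)\ge1$.

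Otherwise, restrict the epidemic to a cycle, and let $f(A)=1-z^{|A|}$ with $z=n/\beta$. If $\partial A$ is the number of arcs of the cycle leaving $A$, then
$$Qf(A)=(1-z)z^{|A|}\big(\beta\,\partial A-|A|/z\big).$$
This is nonnegative unless $A$ is the whole cycle, where it is at least $-nzf(A)$. Hence $r(U)\le n^2/\beta<(1-\epsilon)\gamma$. ∎

Vertex cover is NP-hard to approximate within $1.36$ [23]. Under the Unique Games Conjecture, directed feedback vertex set is hard to approximate within any constant [24]. Recent preprints strengthen these results to NP-hardness for every factor below $2$ and for every constant, respectively [25].

## VII. Illustrations

The exact and mean-field benchmarks can differ without bound. Consider $n/2$ disjoint links with all rates equal to $1$. On each link, the number of infected nodes moves from $1$ to $0$ and from $1$ to $2$ at rate $1$, and from $2$ to $1$ at rate $2$. Thus $r(V)=2-\sqrt2$, while the mean-field bound is $0$. For $\gamma=1/2$, the mean-field criterion requires $n/2$ vaccinations. The optimum and the equilibrium both vaccinate nobody.

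The large value of $R$ comes from competing with the exact optimum. Suppose instead that $S^*$ is only the cheapest set certified by the mean-field bound, so that $\lambda_{\max}(B_W-D_W)\le-\gamma$ for $W=V\setminus S^*$. Then $\|M_t^W\|\le e^{-\gamma t}$ and $\|B_W\|\le1$. The proofs of Lemma 3 and Theorem 2 then give $c(S)\le(2+(\epsilon\gamma)^{-2})\,c(S^*)$.

## VIII. Conclusion

We showed that a charge based on local infection risk leads self-interested nodes to eradicate the exact SIS epidemic on any undirected network. Their cost is within a constant factor of the optimum for a slightly larger decay rate, and a guarantee of the same kind can be achieved in polynomial time. The equilibrium guarantee survives bounded errors in perceived risk, but not prospect-theoretic overweighting of small probabilities. It remains open whether the tolerance $\epsilon$ can be removed, and how the best possible factor behaves as $\gamma\to0$.

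## References

[1] A. R. Hota and S. Sundaram, "Game-theoretic vaccination against networked SIS epidemics and impacts of human decision-making," *IEEE Trans. Control Netw. Syst.*, 2019.

[2] R. Pastor-Satorras, C. Castellano, P. Van Mieghem, and A. Vespignani, "Epidemic processes in complex networks," *Rev. Mod. Phys.*, 2015.

[3] C. Nowzari, V. M. Preciado, and G. J. Pappas, "Analysis and control of epidemics," *IEEE Control Syst. Mag.*, 2016.

[4] A. Ganesh, L. Massoulié, and D. Towsley, "The effect of network topology on the spread of epidemics," *IEEE INFOCOM*, 2005.

[5] V. M. Preciado, M. Zargham, C. Enyioha, A. Jadbabaie, and G. J. Pappas, "Optimal resource allocation for network protection against spreading processes," *IEEE Trans. Control Netw. Syst.*, 2014.

[6] S. Saha, A. Adiga, B. A. Prakash, and A. K. S. Vullikanti, "Approximation algorithms for reducing the spectral radius to control epidemic spread," *SIAM Int. Conf. Data Mining*, 2015.

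[7] M. Ogura and V. M. Preciado, "Second-order moment-closure for tighter epidemic thresholds," *Syst. Control Lett.*, 2018.

[8] K. Drakopoulos, A. Ozdaglar, and J. N. Tsitsiklis, "An efficient curing policy for epidemics on graphs," *IEEE Trans. Netw. Sci. Eng.*, 2014.

[9] S. Trajanovski, Y. Hayel, E. Altman, H. Wang, and P. Van Mieghem, "Decentralized protection strategies against SIS epidemics in networks," *IEEE Trans. Control Netw. Syst.*, 2015.

[10] J. Aspnes, K. Chang, and A. Yampolskiy, "Inoculation strategies for victims of viruses and the sum-of-squares partition problem," *J. Comput. Syst. Sci.*, 2006.

[11] D. Prelec, "The probability weighting function," *Econometrica*, 1998.

[12] R. Bar-Yehuda and S. Even, "A linear-time approximation algorithm for the weighted vertex cover problem," *J. Algorithms*, 1981.

[13] A. R. Karlin, M. S. Manasse, L. Rudolph, and D. D. Sleator, "Competitive snoopy caching," *Algorithmica*, 1988.

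[14] R. Lyons, R. Pemantle, and Y. Peres, "Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes," *Ann. Probab.*, 1995.

[15] M. Aizenman and P. Jung, "On the critical behavior at the lower phase transition of the contact process," *ALEA*, 2007.

[16] A. Sturm and J. M. Swart, "Subcritical contact processes seen from a typical infected site," *Electron. J. Probab.*, 2014.

[17] S. P. Lalley and T. Sellke, "Limit set of a weakly supercritical contact process on a homogeneous tree," *Ann. Probab.*, 1998.

[18] T. Hutchcroft, "The $L^2$ boundedness condition in nonamenable percolation," *Electron. J. Probab.*, 2020.

[19] T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes*. Springer, 1999.

[20] J. N. Darroch and E. Seneta, "On quasi-stationary distributions in absorbing continuous-time finite Markov chains," *J. Appl. Probab.*, 1967.

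[21] T. E. Harris, "A lower bound for the critical probability in a certain percolation process," *Proc. Cambridge Philos. Soc.*, 1960.

[22] P. Sambaturu, B. Adhikari, B. A. Prakash, S. Venkatramanan, and A. Vullikanti, "Designing effective and practical interventions to contain epidemics," *AAMAS*, 2020.

[23] I. Dinur and S. Safra, "On the hardness of approximating minimum vertex cover," *Ann. of Math.*, 2005.

[24] O. Svensson, "Hardness of vertex deletion and project scheduling," *Theory Comput.*, 2013.

[25] OpenAI, "The factor-two hardness threshold for vertex cover" and "Constant-factor hardness of directed feedback vertex set," preprints, 2026.

## Appendix

### A. A prefactor bound in terms of the spectral radius

We first prove a version of Theorem 1 whose constant involves $\|B_U\|$. In both appendices we drop $U$ from the notation.

**Lemma 4.** *Let $L=\|B\|$ and $H=(L+2)/r$. Then $\|M_t\|\le(9H)^{17H}e^{-rt}$ for all $t\ge0$.*

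The idea is as follows. The powers of $M_t$ count infection paths observed at multiples of $t$, so they overestimate the probability that a path exists. We bound the overcount by following one path and showing that long detours from it are rare.

We use Harris' inequality [21]: under a product measure on $\{0,1\}^E$, increasing functions are nonnegatively correlated. In particular, conditioning on a decreasing event cannot raise the mean of an increasing function.

*Proof:* **Step 1: Discretization.** Let $q\ge\max(2,\max_{i,j}\beta_{ij})$ be an integer and $h=1/q$. For $s\in\{0,h,2h,\dots\}$, open the bond from $(i,s)$ to $(j,s+h)$ with probability $1-h\delta_i$ if $j=i$, and $h\beta_{ij}$ otherwise. All bonds are independent, and those with $j\neq i$ are called *jumps*.

Define $M_s$ and $r$ for this model using open paths. Symmetry, submultiplicativity and part 2 of Lemma 1 hold with the same proofs. Also $M_s\le(I+hB)^{s/h}$, so $\|M_s\|\le e^{Ls}$.

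The set of reached nodes has transition matrix $I+hQ+O(h^2)$, whose $q$-th power tends to $e^Q$. Hence, as $q\to\infty$, the matrices $M_t$ at integer times converge to their continuous-time counterparts. So does $r$, by continuity of the spectral radius. Take $q$ large enough that $0<r\le2$, so that $H\ge1$.

In the discrete model, define
$$\kappa:=\sup_{t\in\{0,1,2,\dots\}}\big(\log\|M_t\|+rt\big).$$
By part 2 of Lemma 1, $0\le\kappa\le\log n$. It suffices to prove that
$$\kappa\le16H\log(9H).\tag{6}$$
Indeed, letting $q\to\infty$ then bounds the continuous model at integer times. Passing to real times costs a factor of at most $e^{L+r}\le e^H\le(9H)^H$.

**Step 2: Size-biasing.** Fix integers $t,k\ge1$, and divide $[0,kt]$ into $k$ blocks of length $t$. Let $\Lambda=\|M_t\|$, and let $u\ge0$ be a unit vector with $M_tu=\Lambda u$. A bond configuration $\omega$ *realizes* $x=(x_0,\dots,x_k)$ if, for each $j$, it has an open path from $(x_{j-1},(j-1)t)$ to $(x_j,jt)$. Define the probability measure
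$$\tilde{\mathbb P}(x,\omega):=\Lambda^{-k}u(x_0)u(x_k)\,\mathbf 1\{\omega\text{ realizes }x\}\,\mathbb P(\omega).$$
Under it, each pair $(x_{j-1},x_j)$ has law $u(x_{j-1})M_t(x_{j-1},x_j)u(x_j)/\Lambda$. Given $x$, the blocks are independent, and each is conditioned on containing its path.

Let $Z$ be the number of sequences realized by $\omega$ that have endpoints $x_0$ and $x_k$. Then
$$u^\top M_{kt}u=\Lambda^k\,\tilde{\mathbb E}[1/Z].$$
Let $Z_j$ be the number of nodes $y$ such that $(y,jt)$ lies on an open path from $(x_0,0)$ to $(x_k,kt)$. Since $Z\le\prod_{j=1}^{k-1}Z_j$, Jensen's inequality gives
$$\|M_{kt}\|\ge\Lambda^k\exp\Big(-\sum_{j=1}^{k-1}\tilde{\mathbb E}\log Z_j\Big).\tag{7}$$

**Step 3: A distinguished path.** Fix an ordering of the paths in each block. Let $\Gamma$ be the concatenation, over the blocks, of the first open path from $x_{j-1}$ to $x_j$.

Let $J$ be the number of jumps of $\Gamma$ in a unit interval with integer endpoints. This interval starts at some offset $z\in\{0,\dots,t-1\}$ within a block. Weighting each jump by $e$ in a union bound over paths in the interval, we get, for every real $m$,
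$$\tilde{\mathbb P}(J\ge m)\le\Lambda^{-1}e^{-m}\,u^\top M_z(I+ehB)^qM_{t-z-1}u\le e^{2\kappa+r+eL-m}.$$
Here we used $\Lambda\ge e^{-rt}$ and the definition of $\kappa$.

Thus $J$ is stochastically dominated by $2\kappa+3L+2$ plus a standard exponential variable. The number $N\le1+J$ of nodes that $\Gamma$ visits in the interval therefore satisfies
$$\tilde{\mathbb E}N^2\le(2\kappa+3L+5)^2.\tag{8}$$

**Step 4: Detours.** Condition on $x$ and on $\Gamma=g$. This event says that $g$ is open and that no earlier path in any block is open. The second condition is decreasing. By Harris' inequality, the conditional mean of an increasing function of $Z_j$ is at most its mean in $\omega'\cup g$, where $\omega'$ is an unconditioned configuration.

For integers $a,b\ge1$, consider the intervals
$$I_a=[jt-a,\ jt-a+1],\qquad I'_b=[jt+b-1,\ jt+b]$$
that lie in $[0,kt]$. Let $v$ be a node visited by $g$ during $I_a$, and $v'$ a node visited during $I'_b$. Let $X=X(a,b,v,v')$ be the number of nodes $y$ for which $\omega'$ has an open path from $\{v\}\times I_a$ through $(y,jt)$ to $\{v'\}\times I_b'$.

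Take an open path in $\omega'\cup g$ from $(x_0,0)$ to $(x_k,kt)$ that is off $g$ at time $jt$. Between its last site on $g$ before that time and its first site on $g$ afterwards, it uses no bond of $g$. That segment is therefore open in $\omega'$, and
$$Z_j\le1+\sum_{a,b,v,v'}X(a,b,v,v').\tag{9}$$

Let $E$ be the event that all non-jump bonds at $v$ during $I_a$ and at $v'$ during $I_b'$ are open in $\omega'$. It is increasing, and $\mathbb P(E)\ge(1-h)^{2q}\ge1/16$. On $E$, the paths counted by $X$ extend to start at $(v,jt-a)$ and end at $(v',jt+b)$. Harris' inequality therefore gives
$$\mathbb P(X>0)\le16\,M_{a+b}(v,v')\le16\,e^{-r(a+b)},$$
$$\mathbb EX\le16\,(M_aM_b)(v,v')\le16\,e^{L(a+b)}.$$
With $\theta=r/(2(L+r))$, Hölder's inequality yields
$$\mathbb EX^\theta\le(\mathbb EX)^\theta\,\mathbb P(X>0)^{1-\theta}\le16\,e^{-r(a+b)/2}.$$

Now raise (9) to the power $\theta$, use subadditivity of $s\mapsto s^\theta$, and average over $x$ and $g$. By (8) and the Cauchy–Schwarz inequality, the mean number of pairs $(v,v')$ for given $a,b$ is at most $(2\kappa+3L+5)^2$. Since $\sum_{a\ge1}e^{-ra/2}\le2/r$,
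$$\tilde{\mathbb E}Z_j^\theta\le1+\frac{64}{r^2}(2\kappa+3L+5)^2\le\big(9H(\kappa+3)\big)^2.$$
As $1/\theta\le2H$, Jensen's inequality gives
$$\tilde{\mathbb E}\log Z_j\le4H\log\big(9H(\kappa+3)\big).$$

**Step 5: Closing the estimate.** Insert this bound in (7), take $k$-th roots and let $k\to\infty$. The left side tends to $e^{-rt}$, so
$$\log\Lambda+rt\le4H\log\big(9H(\kappa+3)\big).$$
Take the supremum over $t$, and apply $\log y\le y-1$ with $y=(\kappa+3)/(8H)$. This gives
$$\kappa\le4H\log(72H^2)+\frac{\kappa+3}{2}-4H.$$
Since $\kappa$ is finite and $H\ge1$, we obtain $\kappa\le8H\log(72H^2)$, which implies (6). ∎

### B. Proofs of Lemma 2 and Theorem 1

**Proof of Lemma 2:** We may assume $\sigma\ge2$, since $r\le1$. By part 3 of Lemma 1, we may set all curing rates to $1$ and keep only the links at a node $o$ that attains $\sigma$. Write $\beta_j=\beta_{oj}$, and define
$$z_j=\frac{\beta_j}{2+\beta_j}\ \ (j\ne o),\qquad s=\sum_{j\neq o}\beta_jz_j,\qquad z_o=\frac{s}{1+s}.$$
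Then $s\ge\sigma^2/(2+\sigma)\ge\sigma/2\ge1$, so $z_o\ge1/2$. Hence $z_i/(1-z_i)\le\sum_j\beta_{ij}z_j$ for every $i$.

Let $\Pi(A)=\prod_{i\in A}(1-z_i)$ and $f=1-\Pi$. Then
$$Qf(A)=\Pi(A)\sum_{i\in A}\Big(\sum_{j\notin A}\beta_{ij}z_j-\frac{z_i}{1-z_i}\Big)\ge-\Pi(A)\sum_{i,j\in A}\beta_{ij}z_j.$$
The last sum vanishes if $o\notin A$. If $o\in A$, put $b=\sum_{j\in A\setminus\{o\}}\beta_j$. The sum is then at most $2b$, while
$$\Pi(A)\le\frac1{(1+s)(1+b/2)},\qquad f(A)\ge\frac12.$$
Thus $Qf\ge-8f/(1+s)$, and part 4 of Lemma 1 gives $r\le16/\sigma$. ∎

The last ingredient shows that the mean-field equations stay accurate for a long time when $\sigma$ is small.

**Lemma 5.** *If $\|B\|=1$ and all curing rates equal $1$, then $\|M_t\|\ge1-\sigma^2t^2$, with $\sigma$ as in Lemma 2.*

*Proof:* Let $u\ge0$ be a unit vector with $Bu=u$. Put $y(t)=M_tu$, so that $y(t)\le u$ by Lemma 1. For $i\ne j$, let
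$$Y_{ij}(t)=\sum_xu_x\,\mathbb P(i,j\in\xi_t\mid\xi_0=\{x\}),$$
and let $Y_{ii}=0$. The forward equations give
$$\dot y_j=-y_j+\sum_i\beta_{ij}(y_i-Y_{ij}),\qquad\dot Y\le(B-I)Y+Y(B-I)+F,$$
where $F_{ij}=\beta_{ij}(u_i+u_j)$. The matrix $G_s=e^{s(B-I)}$ is nonnegative and has norm $1$. Since $Y(0)=0$, we have $Y(t)\le\int_0^tG_sFG_s\,ds$.

The matrix $(\beta_{ij}u_j)$ has Frobenius norm at most $\sigma$. Hence $F$ and $Y(t)$ have Frobenius norms at most $2\sigma$ and $2\sigma t$, respectively. By the Cauchy–Schwarz inequality,
$$\frac{d}{dt}\,u^\top y=-\sum_{i,j}\beta_{ij}u_jY_{ij}\ge-2\sigma^2t.$$
Integrating gives $u^\top M_tu\ge1-\sigma^2t^2$. ∎

**Proof of Theorem 1:** By Lemmas 1 and 4, it remains to show that $L=\|B\|\le L_\gamma$. We may assume $L>1$. Consider the epidemic with infection rates $B/L$ and all curing rates equal to $1$, and denote its infection probabilities by $M'_t$. By part 3 of Lemma 1, its decay rate is at least $\gamma$.

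At time $t=52\gamma^{-2}\log(27/\gamma)$, Lemma 4 gives
$$\|M'_t\|\le(27/\gamma)^{51/\gamma}e^{-\gamma t}\le1/27.$$
On the other hand, Lemma 5 gives $\|M_t'\|\ge1-(\sigma t/L)^2$, where $\sigma$ refers to the original rates. Hence $L\le\sigma t\sqrt{27/26}$. By Lemma 2, $\sigma\le16/\gamma$. Therefore
$$L\le850\,\gamma^{-3}\log(27/\gamma)=L_\gamma.$$
∎
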